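\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[A Homotopy From Dirac to Szeg\H{o}]
{A Direct Homotopy From the Dirac Operator to the Szeg\H{o} Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K33, 58J20, 58J40}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gorokhovsky and van Erp: on a compact contact manifold, the Spin$^c$ Dirac operator $D$ and the Szeg\H{o} projection $S$ have the same class in equivariant $K$-homology.
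We add to $D$ a multiple $\mu F$ of an involution $F$ that represents the class of $S$.
Completing a square shows that $D+\mu F$ has a spectral gap that grows like $\sqrt{\mu}$.
Letting $\mu$ run from $0$ to $\infty$ then gives an explicit Kasparov homotopy from $D$ to $F$.
The proof uses no Bott periodicity, no deformation of symbol algebras, and no index theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact manifold with a contact form $\theta$ that is invariant under a compact Lie group $G$.
The Spin$^c$ Dirac operator $D$ and the Szeg\H{o} projection $S$ each define an element of $K_1^G(M)$.
In this paper we write down a homotopy between these two cycles.

When $M$ bounds a strictly pseudoconvex domain, $S$ is the projection onto the Hardy space.
For $f:M\to \mathrm{GL}(r,\CC)$, the index of the Toeplitz operator $T_f=SfS$ was computed by Boutet de Monvel \cite{Bo79},
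\begin{equation}\label{eq:BdM}
\Ind T_f=\int_M \ch(f)\wedge \Td(M).
\end{equation}
Baum, Douglas and Taylor \cite{BDT89} explained this formula by the identity $[D]=[S]$ in $K_1(M)$.
Their argument takes place on the domain, as does the proof of (\ref{eq:BdM}) by Guentner and Higson \cite{GH96}.
Gorokhovsky and van Erp removed the need for a domain and included the group action.

\begin{theorem}[{\cite[Theorem 1]{GvE26}}]\label{thm:main}
Suppose that a compact Lie group $G$ acts smoothly on a compact contact manifold $M$ and leaves the contact form invariant.
Then every $G$-equivariant Spin$^c$ Dirac operator $D$ and every $G$-equivariant Szeg\H{o} projection $S$ on $M$ satisfy
\[ [D]=[S]\qquad\text{in } K_1^G(M).\]
\end{theorem}

The proof in \cite{GvE26} compares the $K$-theory classes of the two symbols, by quantizing the equivariant Bott generator.
It returns from symbols to operators by an odd, equivariant version of a theorem of Baum and van Erp \cite[Theorem 5.4.1]{BvE14}.
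Deeley, Goffeng, Masters and Rezaei \cite{DGMR26} have since extended the result to families with a groupoid action, using deformation groupoids and Poincar\'e duality.

We work with the operators directly.
Let $\gamma$ be the even/odd grading of the spinor bundle $\Lambda^\bullet H^{1,0}$.
Let $\Pi$ be the projection that equals $S$ in degree zero and vanishes in all other degrees, and put
\[ F=2\Pi-\gamma,\qquad D_\mu=D+\mu F\qquad(\mu\ge 0).\]
The involution $F$ is the direct sum of $2S-1$ and a degenerate cycle.
There are two steps:
\begin{itemize}
\item We prove that $\|D_\mu u\|\ge(\sqrt{\mu}-C)\|u\|$, by completing a square and reading off the spectrum of a harmonic oscillator.
\item We deduce that $D_\mu(1+D_\mu^2)^{-1/2}$, with the value $F$ at $\mu=\infty$, is a homotopy of $K$-cycles.
\end{itemize}
The only analytic tools are the standard Heisenberg calculus, including its parametrix theorem, and elementary facts about self-adjoint operators.
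Every operator in the homotopy commutes with $G$, so equivariance needs no separate argument.

Theorem \ref{thm:main} turns the index problem for Toeplitz operators into an elliptic one.
Write $P_+$ for the positive spectral projection of $D$.

\begin{corollary}\label{cor:index}
If $G$ acts unitarily on $\CC^r$, and $f:M\to\mathrm{GL}(r,\CC)$ is smooth and equivariant for conjugation, then
\[ \Ind_G (SfS)=\Ind_G(P_+fP_+)\qquad\text{in } R(G).\]
\end{corollary}

Several ingredients of our proof have a history.
The closest precedent is the comparison of $D$ with $\bar\partial_b+\bar\partial_b^*$, whose kernel in degree zero is the Hardy space.
For cosphere bundles, Nazaikinskii, Rozenblum, Savin and Sternin \cite[Appendix]{NRSS05} describe such a comparison, following Epstein and Melrose \cite{EM98}, by a homotopy in the extended Heisenberg calculus.
We do not need that calculus.
The operator $D-\mu\gamma$ is the Dirac operator coupled to the connection $d-i\mu\theta$, and its small eigenvalues have been studied by Taubes \cite{Ta07}, Tsai \cite{Ts13} and Savale \cite{Sa15}.
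Our estimate says that the added term $2\mu\Pi$ removes these eigenvalues.
It is a contact analogue of the spectral gap for high powers of a line bundle \cite{GU88,MM02}, and a spectral gap is also the main tool in \cite{GH96}.
The oscillator in Lemma \ref{lem:A} is the one that quantizes the Bott generator in \cite{GvE26}.
What we contribute is the family $D_\mu$, and the proof that it is a homotopy up to and including $\mu=\infty$.

\medskip
Section \ref{sec:calculus} recalls the Heisenberg calculus and proves two general lemmas about it.
Section \ref{sec:gap} establishes the spectral gap.
Section \ref{sec:homotopy} constructs the homotopy and derives Theorem \ref{thm:main} and Corollary \ref{cor:index}.

\section{Contact Manifolds and the Heisenberg Calculus}\label{sec:calculus}

Our signs and normalizations agree with those of \cite{GvE26}.

\subsection{Contact manifolds}

The manifold $M$ is closed, of dimension $2n+1$.
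We assume $n\ge1$. (If $n=0$, then $S$ and $P_+$ are classical operators with the same principal symbol, and Theorem \ref{thm:main} is immediate.)

Let $H=\ker\theta$, and let $R$ be the Reeb field, so that $\theta(R)=1$ and $d\theta(R,\cdot)=0$.
Fix a $G$-invariant complex structure $J$ on $H$ for which $d\theta(\cdot,J\cdot)$ is a Euclidean metric, and write $H^{1,0}$ for the Hermitian bundle $(H,J)$.
We extend the metric to $TM$ by making $R$ a unit vector orthogonal to $H$.
A local unitary frame $e_1,\dots,e_n$ of $H^{1,0}$ gives an orthonormal frame $e_1,\dots,e_{2n}$ of $H$, with $e_{n+j}=Je_j$.

Let $E$ be a Hermitian vector bundle on $M$ with a unitary connection $\nabla$. We put
\[ X_a=-i\nabla_{e_a}\quad(1\le a\le 2n),\qquad \Delta=\nabla_H^*\nabla_H\ge0,\]
where $\nabla_H$ is the restriction of $\nabla$ to directions in $H$.

\subsection{Heisenberg calculus}

Write $\Psi^m$ for the Heisenberg pseudodifferential operators of order at most $m$ on sections of $E$.
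We use the following standard facts \cite{BG88,CGGP92}; all of them can be found in \cite[Sections 3.1--3.3]{Po08}.

\begin{enumerate}
\item[(H1)] The spaces $\Psi^m$ form a filtered $*$-algebra of operators on $C^\infty(M,E)$.
Elements of $\Psi^0$ are bounded on $L^2$, and elements of $\Psi^{-1}$ are compact.
Bundle endomorphisms have order $0$, the $X_a$ have order $1$, and $\nabla_R$ has order $2$.

\item[(H2)] The principal symbol of $P\in\Psi^m$ at $p\in M$ can be evaluated in the nontrivial irreducible representations of the Heisenberg group at $p$.
Up to dilation, this gives two operators $\sigma_\pm(P)$ on $\mathcal{S}(\RR^n)\otimes E_p$, and a matrix $\sigma_\xi(P)\in\End E_p$ for each nonzero $\xi\in H_p^*$.
These symbols respect products and formal adjoints, and they all vanish if and only if $P\in\Psi^{m-1}$.
The symbols of a bundle endomorphism are its values. With coordinates $y_j$ on $\RR^n$,
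\[ \sigma_\pm(X_j)=y_j,\qquad \sigma_\pm(X_{n+j})=\mp i\frac{\partial}{\partial y_j},\qquad \sigma_\pm(-i\nabla_R)=\pm1,\]
\[ \sigma_\xi(X_a)=\xi(e_a),\qquad \sigma_\xi(-i\nabla_R)=0.\]

\item[(H3)] (Rockland's criterion.) If all the symbols of $P\in\Psi^m$ and of $P^*$ are injective, then there is $B\in\Psi^{-m}$ such that $BP-1$ and $PB-1$ are smoothing. In particular $P$ is hypoelliptic.
\end{enumerate}

For example, $\sigma_\xi(\Delta)=|\xi|^2$, and $\sigma_\pm(\Delta)$ is the harmonic oscillator
\[ Q=\sum_{j=1}^n \Big(y_j^2-\frac{\partial^2}{\partial y_j^2}\Big).\]
It acts on the Hermite functions of degree $\ell=0,1,2,\dots$ as multiplication by $n+2\ell$.

\subsection{Szeg\H{o} projections}

Let $s$ be the orthogonal projection onto the ground state $e^{-|y|^2/2}$ of $Q$. Its Weyl symbol is the Schwartz function $2^ne^{-|v|^2}$.
A \emph{Szeg\H{o} projection} is an order zero Heisenberg operator $S$ on functions such that $S=S^*=S^2$ and
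\[ \sigma_+(S)=s,\qquad \sigma_-(S)=0,\qquad \sigma_\xi(S)=0.\]
From now on $S$ is a Szeg\H{o} projection that commutes with $G$.
For $f\in C^\infty(M)$ the commutator $[S,f]$ has order $-1$ by (H2), and so it is compact.

\subsection{Two lemmas}

Although $\nabla_R$ has order two, a commutator with it does not raise the order. The reason is that the Reeb flow preserves $H$.

\begin{lemma}\label{lem:Reeb}
If $P\in\Psi^m$, then $[\nabla_R,P]\in\Psi^m$.
\end{lemma}

\begin{proof}
The claim is local, and it is unaffected by adding a bundle endomorphism to $\nabla_R$ or a smoothing operator to $P$.
So we may trivialize $E$, replace $\nabla_R$ by $R$, and use Darboux coordinates with $\theta=dx_0+\sum_{j=1}^n x_j\,dx_{n+j}$.
Then $R=\partial_0$, and $H$ has the frame $Y_j=\partial_j$, $Y_{n+j}=\partial_{n+j}-x_j\partial_0$.
Let $\eta(x,\zeta)\in\RR^{2n+1}$ be the list of classical symbols of $-iR,-iY_1,\dots,-iY_{2n}$. It does not depend on $x_0$.

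By the definition of $\Psi^m$, modulo a smoothing operator $P$ has full symbol $a(x,\eta(x,\zeta))$, where $a(x,\eta)$ is polyhomogeneous of order $m$ for the parabolic dilations of $\eta$.
The full symbol of $[\partial_0,P]$ is then $(\partial_{x_0}a)(x,\eta(x,\zeta))$, which is of the same form.
\end{proof}

The second lemma is a G\aa{}rding inequality. For differential operators, compare \cite[Chapter 5]{Po08}.

\begin{lemma}\label{lem:Garding}
Let $L\in\Psi^2$ be formally self-adjoint, and suppose that all the symbols $\sigma_\pm(L)$ and $\sigma_\xi(L)$ are positive definite.
Then there is a constant $C$ with $\ang{Lu,u}\ge-C\|u\|^2$ for all smooth $u$.
\end{lemma}

\begin{proof}
Put $V=L-\Delta$ and $L_t=\Delta+tV$ for $t\in[0,1]$.
The symbols of $L_t$ are positive definite, so $L_t$ has a parametrix $B_t\in\Psi^{-2}$.
From $V=(VB_t)L_t+V(1-B_tL_t)$ we get
\[ \|Vu\|\le C_t(\|L_tu\|+\|u\|).\]
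If $|t'-t|\le 1/(2C_t)$, the same inequality follows for $L_{t'}$, with constant $2C_t$.
By compactness, a single constant $C'$ works for all $t\in[0,1]$.

The operator $L_0=\Delta$ is nonnegative. It is essentially self-adjoint on smooth sections, because $\Delta\pm i$ is hypoelliptic by (H3).
The Kato--Rellich theorem \cite[Theorem X.12]{RS75} states that essential self-adjointness and boundedness from below persist under a symmetric perturbation of relative bound less than $1$.
Apply it finitely many times, going from $t=0$ to $t=1$ in steps shorter than $1/C'$.
\end{proof}

\section{The Spectral Gap}\label{sec:gap}

\subsection{The Dirac operator}

From here on $E=\Lambda^\bullet H^{1,0}$ is the spinor bundle.
Let $\gamma$ and $N$ be the endomorphisms that act on $\Lambda^kH^{1,0}$ by $(-1)^k$ and $2k-n$, respectively.
Write $\varepsilon_j$ for exterior multiplication by $e_j$, and $\iota_j$ for its adjoint.
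Clifford multiplication is given by
\[ c(e_j)=\varepsilon_j+\iota_j,\qquad c(e_{n+j})=i(\varepsilon_j-\iota_j),\qquad c(R)=\gamma.\]
The Dirac operator $D$ is formally self-adjoint, commutes with $G$, and has the local form
\[ D=\sum_{a=1}^{2n}c(e_a)X_a-i\gamma\nabla_R+(\text{bundle endomorphism}).\]
Its $K$-homology class depends only on the equivariant Spin$^c$ structure, so nothing is lost by using the metric and the complex structure fixed above.
Since $D$ is elliptic, its closure is self-adjoint with compact resolvent.

We split $D$ into its odd and even parts,
\[ D=A+\gamma T,\qquad A=\tfrac12(D-\gamma D\gamma),\qquad T=\tfrac12(\gamma D+D\gamma).\]
Both $A$ and $T$ are formally self-adjoint. The grading $\gamma$ anticommutes with $A$ and commutes with $T$. Hence
\begin{equation}\label{eq:Dsquare}
D^2-T^2=A^2+\gamma[T,A].
\end{equation}
Up to bundle endomorphisms, $A=\sum c(e_a)X_a$ and $T=-i\nabla_R$.
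In particular $A\in\Psi^1$, and Lemma \ref{lem:Reeb} holds with $T$ in place of $\nabla_R$.

\begin{lemma}\label{lem:A}
We have $\sigma_\pm(A)^2=Q\pm N$ and $\sigma_\xi(A)^2=|\xi|^2$.
\end{lemma}

\begin{proof}
The $c(e_a)$ anticommute and square to $1$, which gives the second formula.
The only nonzero commutators among the $\sigma_\pm(X_a)$ come from $[\sigma_\pm(X_j),\sigma_\pm(X_{n+j})]=\pm i$. Therefore
\[ \sigma_\pm(A)^2=Q\pm\sum_{j=1}^n i\,c(e_j)c(e_{n+j})=Q\pm\sum_{j=1}^n(\varepsilon_j\iota_j-\iota_j\varepsilon_j).\]
On $\Lambda^kH^{1,0}$ the last sum equals $k-(n-k)$.
\end{proof}

\subsection{The Szeg\H{o} projection on spinors}

Let $\Pi\in\Psi^0$ be the projection $S\oplus0$ on
\begin{equation}\label{eq:split}
\HH=L^2(M,E)=L^2(M)\oplus L^2(M,\Lambda^{>0}H^{1,0}).
\end{equation}
Then $\gamma\Pi=\Pi\gamma=\Pi$. It follows that
\[ F=2\Pi-\gamma\]
is a self-adjoint involution, equal to $\gamma$ on the range of $\Pi$ and to $-\gamma$ on its kernel.

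\begin{lemma}\label{lem:commutator}
The commutator $[D,\Pi]$ is bounded.
\end{lemma}

\begin{proof}
We have $[D,\Pi]=A\Pi-(A\Pi)^*+\gamma[T,\Pi]$, and the last term has order zero by Lemma \ref{lem:Reeb}.
The range of $\sigma_+(\Pi)$ is spanned by the ground state of $Q$ in degree $k=0$, where $Q+N=0$.
Since $\sigma_+(A)$ is symmetric with square $Q+N$, we get $\sigma_+(A)\sigma_+(\Pi)=0$.
The other symbols of $\Pi$ vanish. So $A\Pi$ has order zero as well.
\end{proof}

\subsection{Completing the square}

For $\mu\ge0$, the operator $D_\mu=D+\mu F$ is a bounded perturbation of $D$.
It is self-adjoint with compact resolvent, and the smooth sections form a core.

\begin{proposition}\label{prop:gap}
There is a constant $C$ such that
\[ \|D_\mu u\|\ge(\sqrt{\mu}-C)\|u\|\]
for all $\mu\ge0$ and all $u$ in the domain of $D$.
\end{proposition}

\begin{proof}
Consider the formally self-adjoint operator
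\[ L=D^2-T^2-T+2\Pi T\Pi.\]
By (\ref{eq:Dsquare}) and Lemma \ref{lem:Reeb}, $D^2-T^2$ equals $A^2$ modulo $\Psi^1$.
So $L\in\Psi^2$, and Lemma \ref{lem:A} gives $\sigma_\xi(L)=|\xi|^2$ and
\[ \sigma_+(L)=Q+N-1+2\sigma_+(\Pi),\qquad \sigma_-(L)=Q-N+1.\]
On Hermite functions of degree $\ell$ with values in $\Lambda^kH^{1,0}$, these operators act by the scalars
\[ \sigma_+(L)=\begin{cases}2\ell+2k-1&\text{if }(\ell,k)\ne(0,0),\\ 1&\text{if }(\ell,k)=(0,0),\end{cases}
\qquad \sigma_-(L)=2\ell+2(n-k)+1.\]
All of them are at least $1$. By Lemma \ref{lem:Garding}, $L\ge\frac14-C_1$ for some $C_1>0$.

Since $\gamma D+D\gamma=2T$, we have $(D\pm\mu\gamma)^2=D^2\pm2\mu T+\mu^2$. Completing the square,
\begin{equation}\label{eq:square}
(D\pm\mu\gamma)^2=(D^2-T^2\pm T)+\big(T\pm(\mu-\tfrac12)\big)^2+\mu-\tfrac14.
\end{equation}
Now let $u$ be smooth, and put $u_+=\Pi u$ and $u_-=u-\Pi u$. These sections are smooth, and
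\[ D_\mu u_\pm=(D\pm\mu\gamma)u_\pm,\qquad \ang{(D^2-T^2\pm T)u_\pm,u_\pm}=\ang{Lu_\pm,u_\pm}.\]
Dropping the nonnegative middle term of (\ref{eq:square}), we obtain
\begin{equation}\label{eq:halves}
\|D_\mu u_\pm\|^2\ge(\mu-C_1)\|u_\pm\|^2.
\end{equation}

It remains to put the two halves together.
Because $F$ commutes with $\Pi$, the commutator $K=[D_\mu,\Pi]=[D,\Pi]$ is independent of $\mu$. It is bounded by Lemma \ref{lem:commutator}, and
\[ D_\mu u_+=\Pi D_\mu u+Ku,\qquad D_\mu u_-=(1-\Pi)D_\mu u-Ku.\]
For $\mu\ge C_1$, (\ref{eq:halves}) and the triangle inequality in $\HH\oplus\HH$ give
\[ \sqrt{\mu-C_1}\,\|u\|\le\big(\|D_\mu u_+\|^2+\|D_\mu u_-\|^2\big)^{1/2}\le\|D_\mu u\|+\sqrt2\,\|K\|\,\|u\|.\]
The proposition follows, with $C=\sqrt{C_1}+\sqrt2\,\|K\|$.
\end{proof}

\section{From the Gap to a Homotopy}\label{sec:homotopy}

\subsection{$K$-homology}

We use Kasparov's group $K_1^G(M)=KK_1^G(C(M),\CC)$ \cite{Ka88}.
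Let $\HH$ be the space of $L^2$ sections of a Hermitian $G$-vector bundle, with $C(M)$ acting by multiplication.
A bounded self-adjoint operator $F_0$ on $\HH$ that commutes with $G$ is a cycle if $1-F_0^2$ and $[F_0,f]$ are compact for all $f\in C(M)$.
If these operators all vanish, the cycle is degenerate and its class is zero.

A bounded family of cycles $F_\mu$, indexed by a compact interval $I$, is a homotopy if
\begin{enumerate}
\item[(a)] $F_\mu$ is strongly continuous in $\mu$,
\item[(b)] $1-F_\mu^2$ is norm continuous in $\mu$,
\item[(c)] $[F_\mu,f]$ is norm continuous in $\mu$, for each $f\in C(M)$.
\end{enumerate}
Indeed, these conditions say that the family is a Kasparov cycle on the Hilbert $C(I)$-module $C(I,\HH)$.

Let $\chi(t)=t(1+t^2)^{-1/2}$. By definition, $[D]$ is the class of $\chi(D)$ on $L^2(M,E)$, and $[S]$ is the class of $2S-1$ on $L^2(M)$.

\subsection{The homotopy}

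\begin{proposition}\label{prop:homotopy}
The operators
\[ F_\mu=\chi(D_\mu)\quad(0\le\mu<\infty),\qquad F_\infty=F\]
on $L^2(M,E)$ form a homotopy of $G$-equivariant cycles, indexed by $[0,\infty]$.
\end{proposition}

\begin{proof}
Each $F_\mu$ is self-adjoint, commutes with $G$, and has norm at most $1$.
Let $\delta_\mu$ be the distance from $0$ to the spectrum of $D_\mu$. By Proposition \ref{prop:gap}, $\delta_\mu\to\infty$ as $\mu\to\infty$.

As in \cite{BJ83}, we use the strongly convergent integral
\[ F_\mu=\frac1\pi\int_0^\infty\big(\rho^+_\mu(\lambda)+\rho^-_\mu(\lambda)\big)\,d\lambda,\qquad \rho^\pm_\mu(\lambda)=\big(D_\mu\pm i\sqrt{1+\lambda^2}\big)^{-1}.\]
The resolvents $\rho^\pm_\mu(\lambda)$ are compact, with norm $(1+\lambda^2+\delta_\mu^2)^{-1/2}$.
The identity $\rho^\pm_\mu-\rho^\pm_\nu=(\nu-\mu)\rho^\pm_\mu F\rho^\pm_\nu$ gives $\|F_\mu-F_\nu\|\le|\mu-\nu|$.
So (a), (b) and (c) hold on $[0,\infty)$.
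We now check them at $\mu=\infty$, together with the compactness conditions.

\smallskip
(a) Since $F$ preserves smooth sections, it suffices to show that $F_\mu u\to\pm u$ when $u$ is smooth and $Fu=\pm u$.
For such a section, $(D_\mu\mp\mu)u=Du$.
For $\mu>0$ and all real $t$,
\[ |\chi(t)\mp1|\le1-\chi(\mu/2)+\frac4\mu\,|t\mp\mu|,\]
as one sees by separating the cases $\pm t\ge\mu/2$ and $\pm t<\mu/2$.
By the spectral theorem,
\[ \|F_\mu u\mp u\|\le\big(1-\chi(\mu/2)\big)\|u\|+\frac4\mu\,\|Du\|\longrightarrow0.\]

\smallskip
(b) The operator $1-F_\mu^2=(1+D_\mu^2)^{-1}$ is compact. Its norm $(1+\delta_\mu^2)^{-1}$ tends to zero, and $1-F^2=0$.

\smallskip
(c) By density we may assume that $f$ is smooth. Write
\[ f=f_0+f_1,\qquad f_0=\Pi f\Pi+(1-\Pi)f(1-\Pi).\]
The off-diagonal part $f_1$ is compact, because $[\Pi,f]$ is compact.
The self-adjoint operators $F_\mu$ are uniformly bounded and converge strongly to $F$.
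Hence the compact operators $[F_\mu,f_1]$ converge to $[F,f_1]$ in norm.

The diagonal part $f_0$ commutes with $\Pi$ and $\gamma$, and therefore with $F$.
Thus $[D_\mu,f_0]=[D,f_0]$ does not depend on $\mu$.
It is bounded, since $[D,f]$ and $[D,\Pi]$ are bounded.
As $f_0$ preserves the core $C^\infty(M,E)$, it preserves the domain of $D$, and
\[ [\rho^\pm_\mu,f_0]=-\rho^\pm_\mu\,[D,f_0]\,\rho^\pm_\mu.\]
Integrating in $\lambda$, we find that $[F_\mu,f_0]$ is compact, with
\[ \|[F_\mu,f_0]\|\le\frac2\pi\int_0^\infty\frac{\|[D,f_0]\|}{1+\lambda^2+\delta_\mu^2}\,d\lambda=\frac{\|[D,f_0]\|}{\sqrt{1+\delta_\mu^2}}\longrightarrow0.\]
Since $[F,f_0]=0$, we conclude that $[F_\mu,f]$ is compact and converges to $[F,f]$ in norm.
\end{proof}

\subsection{Proof of the main theorem}

By Proposition \ref{prop:homotopy}, $[D]=[F_0]=[F]$ in $K_1^G(M)$.
With respect to the decomposition (\ref{eq:split}),
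\[ F=(2S-1)\oplus(-\gamma).\]
The second summand is an involution that commutes with $C(M)$, so it is a degenerate cycle.
Hence $[F]=[S]$, and Theorem \ref{thm:main} is proved. \qed

\subsection{The index of Toeplitz operators}

\begin{proof}[Proof of Corollary \ref{cor:index}]
The difference $\chi(D)-(2P_+-1)$ is compact, so $2P_+-1$ represents $[D]$.
The two indices are therefore the pairings of $[f]\in K^1_G(M)$ with $[S]$ and with $[D]$. They agree by Theorem \ref{thm:main}.
\end{proof}

The operator $P_+fP_++(1-P_+)$ is a classical elliptic pseudodifferential operator, to which the fixed point formula of \cite{AS68} applies.
This is how the equivariant form of (\ref{eq:BdM}) is obtained in \cite[Theorem 2]{GvE26}, and we have nothing to add to that step.

\end{document}
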